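\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Band and Block Matrices with Almost Multiplicative Entries]{Random Band and Block Matrices with Almost Multiplicative Entries}
\author{Claude}
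\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limit laws for the spectra of random band and block matrices under a correlation condition which involves only products of distinct entries, and only as the number of factors tends to infinity. In the first part, we give a necessary and sufficient condition for the semicircle law in this class and determine the limiting moments in other cases. This extends both main theorems of Catalano, Fleermann and Kirsch, on approximately uncorrelated and on SSB-HKW correlated ensembles. In the second part, we show that our decay exponent $1/2-o(1)$ cannot be replaced by any constant below $1/2$, and that the growth condition on the bandwidth used for almost sure convergence is necessary.
\end{abstract}
\keywords{band matrices, block matrices, correlated entries, multiplicative systems, semicircle law}
\subjclass[2020]{60B20}
\maketitle

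\section{Introduction}

We ask how much correlation between its entries a random band or block matrix can tolerate before its limiting spectrum changes. Hochst\"attler, Kirsch and Warzel \cite{HKW} proved the semicircle law for \emph{approximately uncorrelated} $n\times n$ matrices. In these, every mixed moment decays by a factor $n^{-1/2}$ for each entry that occurs in it exactly once. Fleermann, Kirsch and Kriecherbauer \cite{FKK} considered factors $n^{-\alpha}$ and treated band matrices for $\alpha\geq 1/2$. They remarked that almost sure convergence seems to need some growth of the bandwidth $b_n$. The strongest results of this kind known to us are the two main theorems of Catalano, Fleermann and Kirsch \cite{CFK}. Their Theorem 1 yields the semicircle law for approximately uncorrelated band matrices, almost surely if some power of $1/b_n$ and the errors in the moments of squares are summable. Their Theorem 16 treats weighted full matrices whose entries may in addition be arbitrarily dependent within the equivalence classes of Schenker and Schulz-Baldes \cite{SSB}.

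The criterion of \cite{HKW} remains in use, see \cite{BT}. Other results on dependent entries rest on different kinds of structure. Correlations that decay with the distance are treated in \cite{EKS,BDM}. Sums of independent matrices, which include the case of independent classes, are compared with operator-valued semicircular elements in \cite{BBH,BH}; for block matrices see also \cite{ROBS}. Entries with vanishing conditional means are studied in \cite{Ada,GNT,MPP}, and in \cite{Ada} a law of large numbers for the norms of rows and columns serves as a sufficient condition for the Marchenko-Pastur law. For independent entries, the semicircle law is characterized through the variances in \cite{Chin}. The papers \cite{GNT,MPP,Chin} need only Lindeberg-type conditions, whereas we keep the assumption of \cite{CFK} that all moments are bounded.

Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}, which covers both settings of \cite{CFK} at once. We assume no decay for mixed moments with a repeated entry. For a product of $s$ distinct entries of a band matrix we require decay $b_n^{-s/2+o(s)}$ in place of $n^{-s/2}$, and only for large even $s$. The condition on squares is replaced by one that is necessary and sufficient. Equivalence classes are admitted at every bandwidth, and the third condition of \cite{SSB} is no longer needed. The last point lets us treat the homogeneous block model, for which \cite{CFK} gives simulations only. In Section~\ref{sec:sharp} we construct counterexamples for every $\alpha<1/2$, and we show that the growth of $b_n$ assumed in \cite{CFK} is exactly what almost sure convergence requires.

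Under our assumptions the usual path-by-path estimates are unavailable. We start instead from Pisier's treatment of $p$-orthogonal sums \cite{Pis}, extended to several indices by Parcet \cite{Par}. We also use the relation between non-backtracking sums and Chebyshev polynomials \cite{Sod} and the Fock space description of operator-valued semicircular elements \cite{Spe}. The main new step is Lemma~\ref{lem:key}, which says that products of disjoint parts of the matrix have small submatrices. A scalar relative of our result is McLeish's central limit theorem \cite{McL}.

\section{Ensembles with almost multiplicative entries}
\label{sec:main}
\subsection{Setup and Results}
Let $1\leq\lambda_n\leq b_n\leq n$ be numbers with $\lambda_n\to\infty$, and write $[n]=\{1,\ldots,n\}$. Let $E_n\subseteq[n]^2$ be a symmetric set with at most $b_n$ elements in each row. Let $a_n(p,q)=a_n(q,p)$, $(p,q)\in E_n$, be real random variables, set $a_n=0$ outside $E_n$, and put
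\[
X_n=b_n^{-1/2}a_n .
\]
Let $\sim$ be an equivalence relation on $E_n$ with $(p,q)\sim(q,p)$, and let $\Ccal_n$ be its set of classes.

\begin{definition}
We call $(X_n)_n$ \emph{almost multiplicative} if there are constants $B$, $s_0$, $C(s)$ and $\gamma(s)\geq0$, independent of $n$ and with $\gamma(s)/s\to0$ as $s\to\infty$, such that:
\begin{itemize}
\item[(R1)] $\sum_{c\in\Ccal_n}(\#c)^2\leq Bnb_n^2/\lambda_n$.
\item[(R2)] Each class has at most $B$ elements in each row.
\item[(M1)] $\E|a_n(P)|^s\leq C(s)$ for all $s\in\N$ and $P\in E_n$.
\item[(M2)] For all even $s\geq s_0$ and all pairwise inequivalent $P_1,\ldots,P_s\in E_n$,
\[
|\E\, a_n(P_1)\cdots a_n(P_s)|\leq C(s)\,b_n^{-s/2}\lambda_n^{\gamma(s)}.
\]
\end{itemize}
\end{definition}

The name refers to multiplicative systems, for which the expectations in (M2) vanish. The conditions are preserved if the entries are multiplied by uniformly bounded deterministic weights. For almost sure statements we will assume
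\begin{equation}\label{eq:G}\tag{G}
\sum_n\lambda_n^{-z}<\infty\quad\text{for some }z\in\N.
\end{equation}

For the \emph{trivial relation}, whose classes are the sets $\{(p,q),(q,p)\}$, conditions (R1) and (R2) hold with $\lambda_n=b_n$, and we always make this choice. \emph{Periodic band matrices} arise when $b_n<n$ is odd and $E_n$ consists of the pairs at distance at most $(b_n-1)/2$ in $\mathbb{Z}/n\mathbb{Z}$, or when $b_n=n$ and $E_n=[n]^2$.

Let $\sigma_n$ be the empirical spectral distribution of $X_n$ and $\sigma$ the standard semicircle distribution. We say that the semicircle law holds if $\sigma_n\to\sigma$ weakly. We write $\tau=\frac1n\tr$ and $|A|_r=(\tau (A^TA)^{r/2})^{1/r}$. These norms increase with $r$ and satisfy H\"older's inequality. Let $\|M\|_\Sigma$ be the largest $\ell^1$-norm of a row or column of $M$. This norm is submultiplicative and dominates the operator norm. A deterministic matrix $M=M(n)$ is \emph{tame} if $\sup_n\|M\|_\Sigma<\infty$.

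For $c\in\Ccal_n$ let $Z_c$ be the matrix that agrees with $X_n$ on $c$ and vanishes elsewhere, and set
\[
\eta_n(M)=\sum_{c\in\Ccal_n}Z_cMZ_c,\qquad Q_n=\eta_n(I).
\]
For the trivial relation, $Q_n$ is the diagonal matrix with entries $b_n^{-1}\sum_qa_n(p,q)^2$.

\begin{theorem}\label{thm:main}
Let $(X_n)_n$ be almost multiplicative.
\begin{enumerate}[i)]
\item The semicircle law holds in probability if and only if $|Q_n-I|_2\to0$ in probability.
\item Assume \eqref{eq:G}. Then all moments of $\sigma_n$ converge almost surely to those of $\sigma$ if and only if $|Q_n-I|_r\to0$ almost surely for all $r\in\N$. In this case the semicircle law holds almost surely.
\item Let $S_0,S_1,\ldots$ be tame matrices and define
\begin{equation}\label{eq:K}
K_0=I,\qquad K_{\ell+1}=\sum_{j=0}^{\ell}S_jK_{\ell-j}.
\end{equation}
If $|\eta_n(K_\ell)-S_\ell|_2\to0$ in probability for all $\ell\geq0$, then
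\begin{equation}\label{eq:moments}
\forall\,\ell\geq0:\quad\langle\sigma_n,x^{2\ell}\rangle-\tau(K_\ell)\to0\quad\text{and}\quad\langle\sigma_n,x^{2\ell+1}\rangle\to0
\end{equation}
in probability. If \eqref{eq:G} holds and $|\eta_n(K_\ell)-S_\ell|_r\to0$ almost surely for all $\ell$ and $r$, then \eqref{eq:moments} holds almost surely.
\end{enumerate}
\end{theorem}

The hypothesis of iii) can be checked on the entries. Let
\[
C_n^{(\ell)}=\max\big|\E\,a_n(P_1)^2\cdots a_n(P_\ell)^2-1\big|,\qquad
d_n=\frac{\#\{(p,p',q):(p,q)\sim(p',q),\ p\neq p'\}}{nb_n},
\]
where the maximum is over pairwise inequivalent $P_1,\ldots,P_\ell\in E_n$.

\begin{corollary}\label{cor:entries}
Assume (R1), (R2), (M1) and (M2). Let $w_n$ be uniformly bounded symmetric weights that vanish outside $E_n$, and now let $X_n(p,q)=b_n^{-1/2}w_n(p,q)a_n(p,q)$.
\begin{enumerate}[a)]
\item If $C_n^{(1)},C_n^{(2)},d_n\to0$, then \eqref{eq:moments} holds in probability, where $K_\ell$ and $S_\ell$ are the diagonal matrices defined by \eqref{eq:K} and $S_\ell(p,p)=b_n^{-1}\sum_qw_n(p,q)^2K_\ell(q,q)$.
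\item The convergence in a) is almost sure if \eqref{eq:G} holds, some power of $d_n$ is summable, and $C_n^{(\ell)}$ is summable for each $\ell$.
\item Without any condition on $d_n$ or $C_n^{(\ell)}$, suppose that
\[
\max_{P_1\sim P_2\,\not\sim\, P_3\sim P_4}\big|\Cov\big(a_n(P_1)a_n(P_2),\,a_n(P_3)a_n(P_4)\big)\big|\to0 .
\]
Then $|\eta_n(M)-\E\eta_n(M)|_2\to0$ in probability for all tame $M$, and \eqref{eq:moments} holds in probability with $S_\ell=\E\eta_n(K_\ell)$.
\end{enumerate}
In each case, if all $\tau(K_\ell)$ converge, then $\sigma_n$ converges weakly, in the same stochastic sense, to the compactly supported symmetric law whose even moments are these limits.
\end{corollary}

\begin{remark}\label{rem:compare}
In \cite{HKW,CFK}, a scheme $(a_n(P))_{P\in[n]^2}$ with the trivial relation is called approximately uncorrelated if $C_n^{(\ell)}\to0$ for all $\ell$ and
\begin{equation}\label{eq:AU1}\tag{AU1}
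|\E\,a_n(P_1)^{\delta_1}\cdots a_n(P_\ell)^{\delta_\ell}|\leq C(\delta_1+\ldots+\delta_\ell)\,n^{-\frac12\#\{i\,:\,\delta_i=1\}}
\end{equation}
for all pairwise inequivalent $P_i$ and all $\delta_i\in\N$. This implies (M1), and (M2) with $\gamma=0$. For periodic band matrices and $w_n=\one_{E_n}$ we have $d_n=0$, and $K_\ell$ is the $\ell$-th Catalan number times $I$. So \cite[Theorem 1]{CFK} is contained in a) and b).

For SSB-HKW correlated ensembles take $b_n=n$ and $w_n(p,q)=w(|p-q|/n)$. Conditions (E1), (E2), (E3), (A1) and (A2) of \cite{CFK} give, in this order, (R1) for some $\lambda_n\to\infty$, (R2), $d_n\to0$, (M1) with (M2), and $C_n^{(\ell)}\to0$. Their conditions (E1$'$) and (E3$'$) give polynomial rates for $\lambda_n$ and $d_n$. Unfolding \eqref{eq:K} writes $\tau(K_\ell)$ as a sum, over rooted plane trees with $\ell$ edges, of Riemann sums for the integrals $J_w(\pi)$ of \cite{CFK}. So the convergence statements of \cite[Theorem 16]{CFK} are also contained in a) and b). (The almost sure part there likewise relies on summable $C_n^{(\ell)}$, see \cite[Theorem 23]{CFK}.)
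\end{remark}

\subsection{Examples}
\subsubsection{Martingale differences}
Suppose the classes can be ordered so that each entry has conditional mean zero given the entries of all earlier classes. Then the left side of (M2) is zero. Thus, for the trivial relation and any pattern $E_n$ with $b_n\to\infty$, martingale differences in any order which satisfy (M1) obey the semicircle law in probability if and only if
\[
\frac1n\sum_p\Big(\frac1{b_n}\sum_qa_n(p,q)^2-1\Big)^2\to0\quad\text{in probability.}
\]
For instance, list the entries of a periodic band as $P_1,P_2,\ldots$, modulo symmetry, and let $a_n(P_t)=\varepsilon_t\sqrt{1+\varepsilon_{t-1}}$ with independent uniform signs $\varepsilon_t$. The criterion holds, although $\E\,a_n(P_t)a_n(P_{t+1})^2=2^{-1/2}$ violates \eqref{eq:AU1}.

\subsubsection{Correlated Gaussian entries}
Consider periodic band matrices with centered, jointly Gaussian entries of variance one. Suppose the covariances of distinct entries are at most $b_n^{-1+o(1)}$ in modulus; in \cite{CFK} the bound is $1/n$. Isserlis' formula gives (M2) with $\gamma\equiv1$. The diagonal entries of $Q_n-I$ are centered Gaussian polynomials of degree two with variance $O(1/b_n)$, so $\E|Q_n-I|_r^r=O(b_n^{-r/2})$ by hypercontractivity. Hence the semicircle law holds in probability if $b_n\to\infty$, and almost surely under \eqref{eq:G}.

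\subsubsection{The homogeneous block model}
Let $T$ be the $k\times k$ matrix with ones above the diagonal and zeros elsewhere. The model of \cite[Section 3.2.3]{CFK} is
\[
X=(kn)^{-1/2}\big(I_k\otimes A_n+T\otimes B_n+T^T\otimes B_n^T\big),
\]
where $A_n$ is symmetric and the entries of $A_n$ and $B_n$ together are approximately uncorrelated. Call two positions equivalent if they carry the same variable. The classes have bounded size, and Corollary~\ref{cor:entries} c) applies along the dimensions $kn$. For a fixed $k\times k$ matrix $M$, summation over the classes gives $\E\eta(M\otimes I_n)=\eta_0(M)\otimes I_n+o(1)$ in operator norm, where
\[
\eta_0(M)=\tfrac1k\big(M+TMT^T+T^TMT\big).
\]
We may therefore apply Theorem~\ref{thm:main} iii) with $K_\ell=\kappa_\ell\otimes I_n$ and $S_\ell=\eta_0(\kappa_\ell)\otimes I_n$, where $\kappa_\ell$ does not depend on $n$. So a compactly supported limit law exists in probability. The matrix $\Gamma=\eta_0(I_k)$ has diagonal entries $1$ and off-diagonal entries $(k-1-|i-j|)/k$. The limit thus has variance $1$ and fourth moment
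\[
\frac2k\tr\Gamma^2=2+\frac{(k-1)(k-2)(3k-5)}{3k^2}.
\]
Consequently the semicircle law holds exactly for $k\leq2$, as the simulations in \cite{CFK} suggest. For independent Gaussian blocks, limits of this type are known from \cite{ROBS}.

\subsection{Proof of Theorem~\ref{thm:main}}
We drop the index $n$. Constants $C$ may change from line to line. They never depend on $n$, nor on the functions $f$ and the normalized matrices $M$ used below.

In a variant of the notation of \cite{EKYY}, we write $\zeta\prec\rho$ if $\|\zeta\|_{L^t}\leq C\lambda^{\epsilon}\rho$ for all $t<\infty$ and $\epsilon>0$, with $C$ depending on $t$ and $\epsilon$. A random matrix $A$ is \emph{moderate} if $|A|_r\prec1$ for all $r$. It is \emph{negligible} if it is moderate and $|A|_1\prec\lambda^{-\kappa}$ for some $\kappa>0$. Scalars are identified with multiples of $I$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:interp}
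|A|_r^r\leq|A|_1^{1/2}\,|A|_{2r-1}^{r-1/2},
\end{equation}
so a negligible matrix satisfies $|A|_r\prec\lambda^{-\kappa/(2r)}$. Hence products of moderate matrices are moderate, and they are negligible if one factor is. If $A$ is negligible, then $|A|_r\to0$ in every $L^t$, and under \eqref{eq:G} also almost surely by the Borel-Cantelli lemma.

\subsubsection{A priori bounds}
For $f:\Ccal\to\R$ let
\[
X[f]=\sum_cf(c)Z_c,\qquad\eta_f(Y)=\sum_cf(c)Z_cYZ_c .
\]
Unless stated otherwise, $f$ is deterministic and $|f|\leq1$. Let $\xi=(\xi(c))_c$ be independent uniform signs, independent of $X$. By (R2) and the Cauchy-Schwarz inequality, $\|Z_cx\|^2\leq B\sum_{(p,q)\in c}X(p,q)^2x_p^2$ for $x\in\R^n$. Thus $0\leq Q\leq B\diag(\sum_qX(p,q)^2)$. With (M1) and Lemma~\ref{lem:khin} a) we get
\begin{equation}\label{eq:signs}
\E|Q|_r^r\leq C\quad\text{and}\quad\E|X[\xi f]|_r^r\leq C\qquad\text{for each }r.
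\end{equation}
Moreover,
\begin{equation}\label{eq:etasigns}
\eta_f(Y)=\E_\xi\,X[\xi f]\,Y\,X[\xi].
\end{equation}
So $\eta_f(Y)$ is moderate if $Y$ is, and $\E|\eta_f(M)|_r^r\leq C$ if $M$ is tame.

A \emph{word of length $k\geq0$} is a product
\[
F=M_0X[f_1]M_1\cdots X[f_k]M_k,
\]
where the $M_j$ are deterministic with $\|M_j\|_\Sigma\leq1$, and the $f_j$ have disjoint supports. Transposes of words are words. For $J\subseteq[k]$ let $F_J$ arise from $F$ by replacing $f_j$ with $\xi f_j$ for all $j\in J$. Let $\bar F$ arise by replacing each $X[f_j]$ with $\bar X=b^{-1}\one_E$ and the entries of each $M_j$ with their absolute values. Note that $\|\bar X\|_\Sigma\leq1$.

Let $k\geq1$, let $m\geq s_0$ be even, and let $N$ and $\Phi$ be a norm and an $m$-linear form on matrices as in Lemma~\ref{lem:sym}. Suppose $\Phi$ has nonnegative coefficients as a polynomial in the matrix entries. We apply that lemma to the expansion of $F$ over classes. Each monomial in the quantity $D$ defined there contains $km$ pairwise inequivalent entries of $X$. By (M2), their product has expectation at most $Cb^{-km}\lambda^{\gamma(km)}$ in modulus. Hence $|D|\leq C\lambda^{\gamma(km)}N(\bar F)^m$, and
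\begin{equation}\label{eq:boot}
\|N(F)\|_{L^m}\leq C\lambda^{\gamma(km)/m}N(\bar F)+C\max_{J\neq\emptyset}\|N(F_J)\|_{L^m}.
\end{equation}
This is the only place where (M2) is used.

\begin{lemma}\label{lem:moderate}
All words are moderate.
\end{lemma}
\begin{proof}
It suffices to treat $F=X[f]$. Use \eqref{eq:boot} with $N=|\cdot|_m$ and $\Phi=\tau(G_1G_2^T\cdots G_{m-1}G_m^T)$. By \eqref{eq:signs}, the $L^m$-norm of $|F|_m$ is at most $C\lambda^{\gamma(m)/m}$. Given $r$, $t$ and $\epsilon$, choose $m\geq\max(r,t)$ with $\gamma(m)/m\leq\epsilon$.
\end{proof}

\subsubsection{Submatrices of words}
Let $\omega$ range over the disjoint union of $\Ccal$ and $[n]$. For a class $c$, let $V_c$ be the set of rows that it meets and $\theta_c=1/b$. For $p\in[n]$, let $V_p=\{p\}$ and $\theta_p=1$. Let $\Pi_\omega$ be the coordinate projection onto $V_\omega$. A row meets at most $b$ classes, so
\[
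\Theta(p,q):=\sum_\omega\theta_\omega\one\{p,q\in V_\omega\}\leq2 .
\]
With $\|Y\|_{\HS}^2=\tr Y^TY$, define
\begin{align}
\|Y\|_\Theta^2&=\sum_\omega\theta_\omega\|\Pi_\omega Y\Pi_\omega\|_{\HS}^2=\sum_{p,q}\Theta(p,q)Y(p,q)^2\ \leq\ 2\|Y\|_{\HS}^2,\label{eq:theta}\\
\Ncal(G)^4&=\frac1n\sum_{\omega,\omega'}\theta_\omega\theta_{\omega'}\|\Pi_\omega G\Pi_{\omega'}G^T\Pi_\omega\|_{\HS}^2=\frac1n\sum_{\omega}\theta_{\omega}\|G\Pi_{\omega}G^T\|_\Theta^2.\notag
\end{align}
So $\Ncal(G)$ is the Schatten $4$-norm of the direct sum $\tilde G$ of the matrices $(\theta_\omega\theta_{\omega'}/n)^{1/4}\Pi_\omega G\Pi_{\omega'}$. In particular, $\Ncal$ is a norm and $\Ncal(G^T)=\Ncal(G)$. If $4$ divides $m$, then \eqref{eq:boot} applies to $N=\Ncal$: take for $\Phi$ a product of $m/4$ forms $\tr(\tilde G_1\tilde G_2^T\tilde G_3\tilde G_4^T)$.

\begin{lemma}\label{lem:norm}
Every real $n\times n$ matrix $G$ satisfies
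\[
|\tau(G)|\leq\Ncal(G)\leq\sqrt2\,|G|_4\qquad\text{and}\qquad\tfrac1n\|G\|_\Theta^2\leq\sqrt2\,|G|_2\,\Ncal(G).
\]
\end{lemma}
\begin{proof}
The terms $\omega=\omega'\in[n]$ give $\Ncal(G)^4\geq\frac1n\sum_pG(p,p)^4\geq\tau(G)^4$. Using \eqref{eq:theta} twice, together with $\|G\Pi_\omega G^T\|_{\HS}=\|\Pi_\omega G^TG\Pi_\omega\|_{\HS}$, we get $\Ncal(G)^4\leq4|G|_4^4$.

For the last claim, let $G_{\omega\omega'}$ be the principal submatrix of $G$ on $V_\omega\cap V_{\omega'}$. It is a submatrix of $\Pi_\omega G\Pi_{\omega'}$ and has rank at most $\#(V_\omega\cap V_{\omega'})$. Hence
\[
\|G_{\omega\omega'}\|_{\HS}^2\leq\#(V_\omega\cap V_{\omega'})^{1/2}\,\|\Pi_\omega G\Pi_{\omega'}G^T\Pi_\omega\|_{\HS}.
\]
By the Cauchy-Schwarz inequality,
\[
\frac1n\sum_{p,q}\Theta(p,q)^2G(p,q)^2=\frac1n\sum_{\omega,\omega'}\theta_\omega\theta_{\omega'}\|G_{\omega\omega'}\|_{\HS}^2\leq\Big(\frac1n\sum_p\Theta(p,p)^2\Big)^{1/2}\Ncal(G)^2\leq2\Ncal(G)^2.
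\]
One more application of that inequality, to $\sum_{p,q}(\Theta(p,q)G(p,q))\,G(p,q)$, gives the claim.
\end{proof}

We next truncate. Fix $\epsilon>0$ and let $L=\lambda^\epsilon$. Put $h_p=b^{-1}\sum_qa(p,q)^4$ and let $\Delta$ be the coordinate projection onto $\{p:h_p\leq L\}$. Since $|I-\Delta|_r^r\leq L^{-t}\frac1n\sum_ph_p^t$ for every $t$, condition (M1) gives
\begin{equation}\label{eq:Delta}
|I-\Delta|_r\prec\lambda^{-1}\qquad\text{for all }r.
\end{equation}
Define $\hat X[f]$ and $\hat\eta_f$ as before, with $\hat Z_c=\Delta Z_c\Delta$ in place of $Z_c$. We claim that for every matrix $Y$,
\begin{equation}\label{eq:etaHS}
\|\hat\eta_f(Y)\|_{\HS}^2\leq B^3L\,\|Y\|_\Theta^2 .
\end{equation}
The entry $\hat\eta_f(Y)(p,p')$ vanishes unless $h_p,h_{p'}\leq L$, and
\begin{equation}\label{eq:entry}
|\hat\eta_f(Y)(p,p')|\leq\frac1b\sum_{(q,q'):\,(p,q)\sim(p',q')}|a(p,q)\,a(p',q')\,Y(q,q')|.
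\end{equation}
By (R2), each $q$ and each $q'$ occurs at most $B$ times in this sum. So the sum of $a(p,q)^2a(p',q')^2$ over the same range is at most $Bb(h_p+h_{p'})/2\leq BbL$. It follows that $\hat\eta_f(Y)(p,p')^2\leq\frac{BL}b\sum_{(q,q')}Y(q,q')^2$. A given $(q,q')$ occurs for at most $B^2\#\{c:q,q'\in V_c\}\leq B^2b\,\Theta(q,q')$ pairs $(p,p')$. This proves \eqref{eq:etaHS}.

\begin{lemma}\label{lem:key}
Every word $F$ of length $k\geq1$ satisfies $\Ncal(F)\prec\lambda^{-1/4}$. Consequently, $\tau(F)$ and $\eta_f(F)$ are negligible.
\end{lemma}
\begin{proof}
\underline{Step 1.} For a matrix $G$ put
\[
\rho_f(G)=\frac1n\sum_\omega\theta_\omega\|\hat\eta_f(G\Pi_\omega G^T)\|_{\HS}^2 .
\]
We show that
\begin{equation}\label{eq:rho}
\rho_f(G)\leq B^3L\,\Ncal(G)^4,\qquad\text{and}\qquad\rho_f(M)\prec\lambda^{-1}\ \text{ if $M$ is a word of length }0 .
\end{equation}
The first bound follows from \eqref{eq:etaHS}. For the second, let
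\begin{equation}\label{eq:etabar}
\bar\eta(Y)(p,p')=\frac1b\sum_{(q,q'):\,(p,q)\sim(p',q')}|Y(q,q')| .
\end{equation}
For deterministic $Y$, \eqref{eq:entry} and (M1) give $\|\hat\eta_f(Y)(p,p')\|_{L^t}\leq C\bar\eta(Y)(p,p')$. Take $Y=M\Pi_\omega M^T$, so that $\sum_{q,q'}|Y(q,q')|\leq\#V_\omega$. Each entry of $\bar\eta(Y)$ is then at most $\#V_\omega/b$. The entries sum to at most $B\,\#V_\omega$, because each $(q,q')$ occurs for at most $Bb$ pairs $(p,p')$. Using $\#V_c\leq\#c$ and (R1), we obtain
\[
\|\rho_f(M)\|_{L^t}\leq\frac C{nb}\sum_\omega\theta_\omega(\#V_\omega)^2\leq\frac Cb+\frac C{nb^2}\sum_c(\#c)^2\leq\frac C\lambda .
\]

\underline{Step 2.} Let $k\geq1$ and assume the bound on $\Ncal$ for the lengths $1,\ldots,k-1$. We show that $\Ncal(F_J)\prec\lambda^{-1/4}$ for $J\neq\emptyset$. Pick $j\in J$, write $f=f_j$, and freeze the signs outside the support of $f$. Then $F_J=A_1X[\xi f]A_2$, where $A_1$ and $A_2$ are words of length less than $k$ that do not involve the remaining signs. All bounds below are uniform in the frozen signs.

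Let $\hat A_i$ arise from $A_i$ by setting the singular values above $L$ to zero. We have $|A_i-\hat A_i|_r^r\leq L^{-t}|A_i|_{r+t}^{r+t}$ for all $t$, so $|A_i-\hat A_i|_r\prec\lambda^{-1}$ by Lemma~\ref{lem:moderate}. Put $\hat F=\hat A_1\hat X[\xi f]\hat A_2$. By \eqref{eq:Delta}, H\"older's inequality and Lemma~\ref{lem:norm}, $\Ncal(F_J-\hat F)\prec\lambda^{-1}$.

Now fix $X$ and apply Lemma~\ref{lem:khin} c) to $T_c=f(c)\Pi_\omega\hat A_1\hat Z_c\hat A_2\Pi_{\omega'}$. Here
\[
\sum_cT_cT_c^T=\Pi_\omega\hat A_1\,\hat\eta_{f^2}(\hat A_2\Pi_{\omega'}\hat A_2^T)\,\hat A_1^T\Pi_\omega .
\]
We sum the squared Hilbert-Schmidt norms over $\omega$ with \eqref{eq:theta}, use $\|\hat A_1\|_{\op}\leq L$, and then sum over $\omega'$. The term $\sum_cT_c^TT_c$ is symmetric to this one. Together with Lemma~\ref{lem:khin} b) we find, for every $m$,
\[
\big(\E_\xi\,\Ncal(\hat F)^m\big)^{4/m}\leq C\,\E_\xi\,\Ncal(\hat F)^4\leq CL^4\big(\rho_{f^2}(\hat A_2)+\rho_{f^2}(\hat A_1^T)\big).
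\]
If $A_i$ has length $0$, then $\hat A_i=A_i$. Otherwise $\Ncal(\hat A_i)\leq\Ncal(A_i)+\sqrt2|A_i-\hat A_i|_4\prec\lambda^{-1/4}$ by the induction hypothesis. In both cases \eqref{eq:rho} shows that the right side is $\prec L^5\lambda^{-1}$. Since $\epsilon$ was arbitrary, $\Ncal(F_J)\prec\lambda^{-1/4}$.

\underline{Step 3.} All factors of $\bar F$ have operator norm at most $1$, and one of them is $\bar X$. Hence
\[
\Ncal(\bar F)^4\leq4|\bar X|_4^4\leq4|\bar X|_2^2\leq4/b\leq4/\lambda .
\]
Insert this and Step 2 into \eqref{eq:boot}, with $m$ a large multiple of $4$. As $\gamma(km)/m\to0$, we get $\Ncal(F)\prec\lambda^{-1/4}$, which closes the induction.

\underline{Step 4.} By Lemma~\ref{lem:norm}, $\tau(F)$ is negligible. By \eqref{eq:etasigns} and \eqref{eq:Delta}, $\eta_f(F)$ is moderate and $|\eta_f(F)-\hat\eta_f(F)|_2\prec\lambda^{-1}$. By \eqref{eq:etaHS} and Lemma~\ref{lem:norm}, $|\hat\eta_f(F)|_2^2\leq CL|F|_2\,\Ncal(F)\prec L\lambda^{-1/4}$. The choice $\epsilon=1/8$ shows that $\eta_f(F)$ is negligible.
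\end{proof}

\subsubsection{Sums over distinct classes}
For tame $M_0,\ldots,M_k$ let
\[
W(M_0,\ldots,M_k)=\sum_{c_1,\ldots,c_k\text{ distinct}}M_0Z_{c_1}M_1\cdots Z_{c_k}M_k .
\]
In particular, $W(M_0)=M_0$ and $XW(M_0)=W(I,M_0)$.

\begin{lemma}\label{lem:wick}
Let $k\geq1$. Then $W(M_0,\ldots,M_k)$ is moderate, its normalized trace is negligible, and
\[
XW(M_0,\ldots,M_k)-W(I,M_0,\ldots,M_k)-\eta(M_0)W(M_1,\ldots,M_k)
\]
is negligible.
\end{lemma}
\begin{proof}
We may assume $\|M_j\|_\Sigma\leq1$. We use a random partition, as is common in decoupling \cite{PG}. Give the classes independent uniform colors $\chi(c)\in[k]$, independent of $X$, and set $f_j=k\one\{\chi=j\}$. For $J\subseteq[k]$, the mean $\E_\chi\prod_{j\in J}f_j(c_j)$ is $1$ if the $c_j$, $j\in J$, are distinct, and $0$ otherwise. So
\begin{equation}\label{eq:color}
W(M_0,\ldots,M_k)=\E_\chi\,M_0X[f_1]M_1\cdots X[f_k]M_k
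\end{equation}
is $k^k$ times an average of words. Lemmas~\ref{lem:moderate} and~\ref{lem:key} give the first two claims.

In the product $XW(M_0,\ldots,M_k)$, the class taken from the left factor $X=\sum_cZ_c$ is either new or equal to exactly one $c_j$. Hence the product equals $W(I,M_0,\ldots,M_k)+\sum_{j=1}^kR_j$, where
\[
R_j=\E_\chi\Big[\eta_{f_j}\big(M_0X[f_1]\cdots X[f_{j-1}]M_{j-1}\big)\,M_jX[f_{j+1}]\cdots X[f_k]M_k\Big].
\]
For $j\geq2$, Lemma~\ref{lem:key} shows that $R_j$ is negligible. Further,
\begin{equation}\label{eq:R1}
R_1-\eta(M_0)W(M_1,\ldots,M_k)=\E_\chi\big[\eta_{f_1-1}(M_0)\,M_1X[f_2]\cdots X[f_k]M_k\big].
\end{equation}
The variables $f_1(c)-1$ are independent and centered, so $\E_\chi|\eta_{f_1-1}(M_0)|_2^2\leq k\sum_c|Z_cM_0Z_c|_2^2$. An entry of $Z_cM_0Z_c$ is a sum of at most $B^2$ terms. Therefore
\begin{equation}\label{eq:diagterms}
\Big\|\sum_c|Z_cM_0Z_c|_2^2\Big\|_{L^t}\leq\frac C{nb^2}\sum_{(p,q)\sim(p',q')}M_0(q,q')^2\leq\frac Cb\,|M_0|_2^2\leq\frac Cb .
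\end{equation}
By the Cauchy-Schwarz inequality, the moderate matrix \eqref{eq:R1} has $|\cdot|_1$-norm $\prec b^{-1/2}$, so it is negligible.
\end{proof}

The a priori bounds still allow the moments of $X$ to grow slowly with $n$. The next lemma excludes this.

\begin{lemma}\label{lem:compare}
For each $r\in\N$ there is a negligible scalar $\zeta\geq0$ with
\[
\tau(X^{2r})\leq C(\tau(Q^r)+\zeta)\qquad\text{and}\qquad\tau(Q^r)\leq C(\tau(X^{2r})+\zeta).
\]
In particular, $\sup_n\E\tau(X^{2r})<\infty$. Moreover, the following scalar is negligible:
\begin{equation}\label{eq:fourth}
|Q-I|_2^2-\big(\tfrac12\tau(X^4)-2\tau(X^2)+1\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $U_0=I$, $U_1=X$ and $U_{k+1}=XU_k-QU_{k-1}$. Let $W_k=W(I,\ldots,I)$ with $k+1$ arguments. By Lemma~\ref{lem:wick} and induction, $U_k-W_k$ is negligible. So $\tau(U_k)$ is negligible for $k\geq1$.

The matrix $U_{2r}$ is the sum of $X^{2r}$, of $(-Q)^r$, and of signed products of $2j$ factors $X$ and $r-j$ factors $Q$ with $1\leq j\leq r-1$. With $x=|X|_{2r}^2$ and $y=|Q|_r$, H\"older's inequality gives
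\[
|x^r-y^r|\leq|x^r+(-y)^r|\leq|\tau(U_{2r})|+C\sum_{j=1}^{r-1}x^jy^{r-j}.
\]
By Young's inequality, the last term is at most $\frac12x^r+Cy^r$, and also at most $\frac12y^r+Cx^r$. This proves both bounds, and \eqref{eq:signs} then bounds $\E\tau(X^{2r})$.

Finally, $U_2=W_2=X^2-Q$ and $\tau(U_4)=\tau(X^4)-2\tau(Q^2)-3\tau(QW_2)$. The term $\tau(QW_2)=\tau(\eta(W_2))$ is negligible by \eqref{eq:color} and Lemma~\ref{lem:key}. Hence $\tau(X^2)-\tau(Q)$ and $\tau(X^4)-2\tau(Q^2)$ are negligible, and so is \eqref{eq:fourth}.
\end{proof}

\subsubsection{Convergence of moments}
We first prove the almost sure statement in iii). Write $G\simeq G'$ if $|G-G'|_r\to0$ almost surely for all $r$. Call $G$ \emph{bounded} if $\sup_n|G|_r<\infty$ almost surely for all $r$. By \eqref{eq:G}, negligible matrices are $\simeq0$.

By hypothesis every $\eta(K_\ell)$ is bounded. In particular $Q$ is bounded, and then so is $X$ by Lemma~\ref{lem:compare}. For $k\geq2$, Lemma~\ref{lem:wick} gives
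\[
W(K_{\ell_0},\ldots,K_{\ell_k})\simeq K_{\ell_0}\big(XW(K_{\ell_1},\ldots,K_{\ell_k})-\eta(K_{\ell_1})W(K_{\ell_2},\ldots,K_{\ell_k})\big).
\]
By induction on $k$, all matrices $W(K_{\ell_0},\ldots,K_{\ell_k})$ are bounded. We may therefore replace $\eta(K_{\ell_0})$ by $S_{\ell_0}$ in Lemma~\ref{lem:wick} and obtain
\begin{equation}\label{eq:fock}
XW(K_{\ell_0},\ldots,K_{\ell_k})\simeq W(K_0,K_{\ell_0},\ldots,K_{\ell_k})+W(S_{\ell_0}K_{\ell_1},K_{\ell_2},\ldots,K_{\ell_k}),
\end{equation}
where the last term is absent for $k=0$. We claim that
\begin{equation}\label{eq:expansion}
X^m\simeq\sum_{\substack{k,\ell_0,\ldots,\ell_k\geq0\\k+2(\ell_0+\ldots+\ell_k)=m}}W(K_{\ell_0},\ldots,K_{\ell_k}).
\end{equation}
This is clear for $m=0$. For the step from $m$ to $m+1$, multiply by the bounded matrix $X$ and use \eqref{eq:fock}. The first terms produce exactly the summands for $m+1$ whose first index is $0$. The second terms, summed over $\ell_0+\ell_1=\ell$ by means of \eqref{eq:K}, produce exactly those whose first index is $\ell+1$. This proves \eqref{eq:expansion}. Now apply $\tau$. By Lemma~\ref{lem:wick} only the term $k=0$ remains, which gives \eqref{eq:moments}.

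Next assume only that $|\eta(K_\ell)-S_\ell|_2\to0$ in probability. Since $\E|\eta(K_\ell)|_r^r\leq C$, inequality \eqref{eq:interp} gives the same convergence for every $|\cdot|_r$. Any subsequence thus has a further subsequence along which these countably many limits hold almost surely and $1/\lambda_n$ is summable. The argument above applies along it. Hence \eqref{eq:moments} holds in probability, and iii) is proved.

\subsubsection{Characterization of the semicircle law}
For sufficiency in i) and ii), apply iii) with $S_\ell=K_\ell=\frac1{\ell+1}\binom{2\ell}{\ell}I$. These matrices satisfy \eqref{eq:K}, and $\eta(K_\ell)-S_\ell$ is a multiple of $Q-I$. So the moments of $\sigma_n$ converge to those of $\sigma$, which implies weak convergence in the same stochastic sense.

Conversely, let $\sigma_n\to\sigma$ weakly in probability. Since $\sup_n\E\tau(X^6)<\infty$, we get $\tau(X^2)\to1$ and $\tau(X^4)\to2$ in probability. By \eqref{eq:fourth}, $|Q-I|_2\to0$ in probability. If \eqref{eq:G} holds and all moments converge almost surely, then Lemma~\ref{lem:compare} shows that $Q$ is bounded and that $|Q-I|_2\to0$ almost surely. By \eqref{eq:interp}, $Q\simeq I$. This completes the proof of Theorem~\ref{thm:main}.\qed

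\subsection{Proof of Corollary~\ref{cor:entries}}
The weighted matrices are almost multiplicative, so we only need to verify the hypotheses of Theorem~\ref{thm:main} iii).

For a) and b), split $\eta(K_\ell)-S_\ell=H+R$ into its diagonal and off-diagonal parts. As $K_\ell$ is diagonal, the entries of $R$ consist of $nbd_n$ terms in total, each with $L^t$-norm $O(1/b)$. So $|R|_1\leq\frac1n\sum_{p,p'}|R(p,p')|$ has $L^t$-norm $O(d_n)$. Also $\E|R|_r^r\leq C$ for all $r$, since this holds for $\eta(K_\ell)$. By \eqref{eq:interp}, $|R|_r$ has $L^t$-norm $O(d_n^{1/(2r)})$. It therefore tends to $0$ in probability in a), and almost surely in b).

The diagonal part is
\[
H(p,p)=\frac1b\sum_qw(p,q)^2K_\ell(q,q)\big(a(p,q)^2-1\big).
\]
Grouping by the class of $(p,q)$ gives at most $b$ summands, each with $L^m$-norm $O(1/b)$. Apply Lemma~\ref{lem:sym} on $\R$, with $k=1$, $m$ even and $\Phi$ the product. Expanding the products of the factors $a(p,q)^2-1$ gives $|D|\leq C\sum_{j\leq m}C_n^{(j)}$. The sum with random signs has $L^m$-norm $O(b^{-1/2})$ by Khintchine's inequality. Hence
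\[
\E|H|_m^m\leq C\big(C_n^{(1)}+\ldots+C_n^{(m)}+b^{-m/2}\big).
\]
The choice $m=2$ proves a). In b), the right side is summable for all large even $m$, so $|H|_r\to0$ almost surely for all $r$.

For c), condition (R2) shows that the map \eqref{eq:etabar} satisfies $\|\bar\eta(M)\|_\Sigma\leq B\|M\|_\Sigma$. Hence $\|\E\eta(M)\|_\Sigma\leq C\|M\|_\Sigma$, and all $S_\ell$ are tame. Let $\varepsilon_n$ be the maximum in c). Separating equal from distinct classes in the variance and using \eqref{eq:diagterms}, we get
\[
\E|\eta(M)-\E\eta(M)|_2^2\leq\sum_c\E|Z_cMZ_c|_2^2+C\varepsilon_n|\bar\eta(M)|_2^2\leq C(b^{-1}+\varepsilon_n)\to0 .
\]

In all three cases $\|S_\ell\|_\Sigma\leq C\|K_\ell\|_\Sigma$ with $C$ independent of $\ell$. By \eqref{eq:K}, $\|K_\ell\|_\Sigma\leq(4C)^\ell$. The last assertion now follows by the method of moments.\qed

\section{Sharpness of the conditions}
\label{sec:sharp}
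\subsection{Setup and Results}
The requirement $\lambda_n\to\infty$ cannot be dropped. Indeed, Hankel matrices of independent uniform signs, with the antidiagonals as classes, satisfy all other conditions with $\lambda_n=1$ and have $Q_n=I$. Their limit law has unbounded support \cite{BDJ}. We now show that $\gamma(s)=o(s)$ and \eqref{eq:G} are needed as well, already for periodic band matrices with the trivial relation.

\begin{theorem}\label{thm:sharp}
Let $(b_n)_n$ be any sequence of bandwidths with $b_n\to\infty$.
\begin{enumerate}[i)]
\item For every $\alpha\in(0,1/2)$ there is a scheme $(a_n)_n$ of standard Gaussian variables with $C_n^{(\ell)}=O(b_n^{-2})$ for each $\ell$ and
\begin{equation}\label{eq:alpha}
|\E\,a_n(P_1)^{\delta_1}\cdots a_n(P_\ell)^{\delta_\ell}|\leq C(\delta_1+\ldots+\delta_\ell)\,b_n^{-\alpha\#\{i\,:\,\delta_i=1\}}
\end{equation}
for all pairwise inequivalent $P_i$ and all $\delta_i\in\N$, such that the semicircle law does not hold in probability for the periodic band matrices $X_n$.
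\item Suppose $\sum_nb_n^{-z}=\infty$ for every $z\in\N$. Then there is a scheme satisfying \eqref{eq:AU1} and $C_n^{(\ell)}=0$ for all $\ell$, such that almost surely $\sigma_n$ does not converge to $\sigma$.
\end{enumerate}
\end{theorem}

By i), no bound $\gamma(s)\leq\epsilon s$ with $\epsilon>0$ suffices in (M2), even if all mixed moments are controlled. For $b_n=n$, it shows that the hypothesis $\alpha\geq1/2$ of \cite{FKK} is optimal. By ii), the bandwidth condition of \cite[Theorem 1 ii)]{CFK} and of Corollary~\ref{cor:entries} b) cannot be weakened.

\subsection{Proof of Theorem~\ref{thm:sharp}}
\subsubsection{A cycle of Gaussian blocks}
Fix $m\geq4$ with $\frac12-\frac1m\geq\alpha$. Let $G$ be an $N\times N$ matrix of independent standard Gaussians, with polar decomposition $G=U(G)R$. The factors are independent, $U(G)$ is Haar distributed on the orthogonal group $\mathrm{O}(N)$, and the law of $R$ is invariant under orthogonal conjugation. Take Haar matrices $O_1,\ldots,O_m$ and copies $R_1,\ldots,R_m$ of $R$, all independent, and set
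\[
G_j=O_jR_jO_{j+1}^T,\qquad O_{m+1}=O_1 .
\]
Write $G_j=(O_jO_{j+1}^T)(O_{j+1}R_jO_{j+1}^T)$. The second factors are independent copies of $R$, independent of $O_1,\ldots,O_m$. Any $m-1$ of the first factors are independent Haar matrices. Hence \emph{any $m-1$ of the $G_j$ are independent copies of $G$}.

By invariance, $\E R=\bar rI$ for a number $\bar r$. From $\E\tr R^2=N^2$, $\E\tr R^4=N^2(2N+1)$ and H\"older's inequality we get $\bar r\geq\sqrt{N/3}$. Therefore
\begin{equation}\label{eq:cycle}
\E\tr(G_1\cdots G_m)=\E\tr(R_1\cdots R_m)=N\bar r^{\,m}\geq N(N/3)^{m/2}.
\end{equation}

A \emph{Hermite monomial} of degree $s$ is a function $\phi(G)=\prod_{u,v}\mathrm{He}_{k_{uv}}(G(u,v))$ with $\sum k_{uv}=s$, where $\mathrm{He}_k$ are the monic Hermite polynomials for the standard Gaussian law.

\begin{lemma}\label{lem:hermite}
Let $\phi_1,\ldots,\phi_m$ be Hermite monomials whose degrees sum to $s$. Then
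\[
|\E\,\phi_1(G_1)\cdots\phi_m(G_m)|\leq C(s,m)\,N^{-(\frac12-\frac1m)s}.
\]
\end{lemma}
\begin{proof}
For a Hermite monomial $\phi$ let $\psi(U)=\E\phi(UR)$. Let $T_\phi$ be the operator on $L^2(\mathrm{O}(N))$ with kernel $\psi(OO'^T)$. Its Hilbert-Schmidt norm is $\|\psi\|_{L^2}\leq\|\phi\|_{L^2}\leq\sqrt{(\deg\phi)!}$. Conditioning on $O_1,\ldots,O_m$, and then using H\"older's inequality with the Schatten $m$-norms, we get
\[
\Big|\E\prod_j\phi_j(G_j)\Big|=|\tr(T_{\phi_1}\cdots T_{\phi_m})|\leq\prod_j\|T_{\phi_j}\|_{\op}^{1-2/m}\,\|T_{\phi_j}\|_{\HS}^{2/m}.
\]
It thus suffices to show that $\|T_\phi\|_{\op}\leq C(s)N^{-s/2}$ if $\phi$ has degree $s\geq1$.

The operator $T_\phi$ is a convolution. By the Peter-Weyl theorem, its norm is the supremum of $|\E\,\phi(G)g(G)|$ over the functions $g(G)=\langle\pi(U(G))u,v\rangle$, where $\pi$ is an irreducible unitary representation of $\mathrm{O}(N)$ and $u,v$ are unit vectors. Fix such a $g$ and let $d=\dim\pi$. By Schur orthogonality, $\|g\|_{L^2}=d^{-1/2}$.

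Let $\mathrm{O}(N)$ act on $\Hcal=(\C^N)^{\otimes s}$ by $O^{\otimes s}$, and let $\Hcal=\bigoplus_\nu\Hcal_\nu$ be an orthogonal decomposition into irreducible subspaces. There are at most $(2s-1)!!$ summands, since the commutant of the action is spanned by operators indexed by the pairings of $2s$ points \cite{Bra}. Let $\mathcal{I}:\Hcal\otimes\Hcal\to L^2$ be the linear map which sends $(e_{u_1}\otimes\cdots\otimes e_{u_s})\otimes(e_{v_1}\otimes\cdots\otimes e_{v_s})$ to the Wick product of $G(u_1,v_1),\ldots,G(u_s,v_s)$. By standard properties of Wick products \cite{Jan}, $\mathcal{I}$ has norm at most $\sqrt{s!}$, we have $\phi=\mathcal{I}(x\otimes y)$ for standard basis tensors $x,y\in\Hcal$, and for all $x',y'\in\Hcal$,
\[
\mathcal{I}(O^{\otimes s}x'\otimes O'^{\otimes s}y')(G)=\mathcal{I}(x'\otimes y')(O^TGO').
\]
Also $U(O^TGO')=O^TU(G)O'$. So the left translates of $g$ span an irreducible representation of dimension $d$, and so do its right translates. A nonzero invariant pairing between two irreducible representations forces their dimensions to agree, by Schur's lemma. Writing $x_\nu,y_\nu$ for the components of $x,y$ in $\Hcal_\nu$, we conclude that
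\begin{equation}\label{eq:schur}
\E[\mathcal{I}(x_\nu\otimes y_{\nu'})\,g]=0\quad\text{unless}\quad\dim\Hcal_\nu=\dim\Hcal_{\nu'}=d .
\end{equation}

It remains to bound these components. The function $\varphi(O)=\langle O^{\otimes s}x,x\rangle$ is a product of $s$ entries of $O$, so $\|\varphi\|_{L^2}^2\leq\E\,O(1,1)^{2s}\leq(2s-1)!!\,N^{-s}$. On the other hand, $\varphi=\sum_\nu\varphi_\nu$ with $\varphi_\nu(O)=\langle O^{\otimes s}x_\nu,x_\nu\rangle$. By Schur orthogonality, $\langle\varphi_\nu,\varphi_{\nu'}\rangle$ is zero if $\Hcal_\nu$ and $\Hcal_{\nu'}$ are inequivalent. It equals $|\langle\iota x_\nu,x_{\nu'}\rangle|^2/\dim\Hcal_\nu\geq0$ if $\iota$ is a unitary equivalence between them. Hence $\|x_\nu\|^4/\dim\Hcal_\nu\leq\|\varphi\|_{L^2}^2$, and the same bound holds for $y$.

Each term not excluded by \eqref{eq:schur} is therefore at most $\sqrt{s!}\,\|x_\nu\|\|y_{\nu'}\|d^{-1/2}\leq C(s)N^{-s/2}$ in modulus. The number of terms is bounded in terms of $s$, which finishes the proof.
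\end{proof}

\subsubsection{Proof of part i)}
Let $N=\lfloor b_n/(2m)\rfloor$. For the finitely many $n$ with $N=0$, use independent standard Gaussians. Otherwise, choose $\lfloor n/(mN)\rfloor\geq n/(2mN)$ disjoint intervals of length $mN$ in $[n]$. Any pair of indices from one interval lies in the band. Split each interval into parts $I_1,\ldots,I_m$ of size $N$. Place $G_j$ at $I_j\times I_{j+1}$ and $G_j^T$ at $I_{j+1}\times I_j$, where $I_{m+1}=I_1$. Use independent copies of $(G_1,\ldots,G_m)$ for different intervals, and fill all other positions symmetrically with independent standard Gaussians.

Expand the product in \eqref{eq:alpha} into Hermite monomials. Each has degree at least $\#\{i:\delta_i=1\}$. Its expectation factorizes over the intervals, and it vanishes if one of the remaining independent entries is involved. So Lemma~\ref{lem:hermite} gives \eqref{eq:alpha}. Next, $\prod_ia_n(P_i)^2=\prod_i(1+\mathrm{He}_2(a_n(P_i)))$. A nonconstant term of this product has mean zero unless it involves all $m$ blocks of some interval. In that case its degree is at least $2m$. Hence $C_n^{(\ell)}=O(N^{2-m})=O(b_n^{-2})$.

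Let $X_n'$ be the periodic band matrix with independent standard Gaussian entries. A closed path of length $m$ contributes equally to $\E\tr X_n^m$ and $\E\tr X_n'^{\,m}$, unless it takes exactly one step in each of the $m$ blocks of one interval. Such a path runs once around $I_1,\ldots,I_m$ and contributes zero for $X_n'$. There are $2m$ choices for its initial part and its direction. By \eqref{eq:cycle},
\begin{equation}\label{eq:gap}
\E\tau(X_n^m)-\E\tau(X_n'^{\,m})\geq\frac1{nb_n^{m/2}}\cdot\frac n{2mN}\cdot2m\cdot N\Big(\frac N3\Big)^{m/2}\longrightarrow(6m)^{-m/2}>0 .
\end{equation}

The matrix $X_n$ is a sum of $m+1$ matrices: the $j$-th blocks of all intervals, for $j\in[m]$, and the rest. Each of them has independent symmetrically distributed entries, modulo the symmetry of the matrix. So \eqref{eq:signs} applies to each, and $\sup_n\E\tau(X_n^{2m})<\infty$. The semicircle law in probability would therefore imply $\E\tau(X_n^m)\to\langle\sigma,x^m\rangle$. But $\E\tau(X_n'^{\,m})$ has this same limit, for instance by Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}. This contradicts \eqref{eq:gap}.

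\subsubsection{Proof of part ii)}
Choose $1=n_1<n_2<\ldots$ with $\sum_{n_z\leq n<n_{z+1}}b_n^{-z}\geq1$, and put $\varepsilon_n=b_n^{-z}$ for $n_z\leq n<n_{z+1}$. Then $\sum_n\varepsilon_n=\infty$, while $\sup_n\varepsilon_nb_n^s<\infty$ for every $s$.

Let the matrices $a_n$ be independent for different $n$. With probability $1-\varepsilon_n$, fill $a_n$ symmetrically with independent uniform signs. With probability $\varepsilon_n$, fill it with independent variables that take each of the values $\pm b_n$ with probability $1/(2b_n^2)$ and are $0$ otherwise. A mixed moment vanishes if some $\delta_i$ is odd, and it is always at most $1+\varepsilon_nb_n^{\delta_1+\ldots+\delta_\ell}$. It equals $1$ if all $\delta_i=2$. So \eqref{eq:AU1} holds and $C_n^{(\ell)}=0$.

Given the second filling, $X_n$ has $n/b_n$ nonzero entries on average. By Markov's inequality its rank is then at most $2n/b_n$ with probability at least $1/2$. So the independent events $\{\sigma_n(\{0\})\geq1-2/b_n\}$ have probabilities at least $\varepsilon_n/2$. By the second Borel-Cantelli lemma, almost surely a subsequence of $(\sigma_n)_n$ converges to the point mass at $0$.\qed

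\appendix
\section{Auxiliary Lemmata}
Throughout, the $\xi(c)$ are independent uniform signs, independent of everything else, and all sums are finite.

\begin{lemma}\label{lem:khin}
Let $A_c$ be real symmetric matrices, $v_c$ vectors in a normed space, and $T_c$ real matrices, all deterministic. Let $r\in\N$.
\begin{enumerate}[a)]
\item $\E\tr(\sum_c\xi(c)A_c)^{2r}\leq(2r-1)!!\,\tr(\sum_cA_c^2)^r$.
\item $(\E\|\sum_c\xi(c)v_c\|^r)^{1/r}\leq C_r(\E\|\sum_c\xi(c)v_c\|^2)^{1/2}$, where $C_r$ depends only on $r$.
\item For $T=\sum_c\xi(c)T_c$ we have $\E\|TT^T\|_{\HS}^2\leq\|\sum_cT_cT_c^T\|_{\HS}^2+2\|\sum_cT_c^TT_c\|_{\HS}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is the noncommutative Khintchine inequality \cite{LP,Buc}, and b) is the Kahane-Khintchine inequality, see \cite{PG}. In c), the expectation equals
\[
\sum_{c,d}\tr(T_cT_c^TT_dT_d^T)+\sum_{c\neq d}\Big(\|T_cT_d^T\|_{\HS}^2+\tr\big((T_cT_d^T)^2\big)\Big).
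\]
Now use $\tr(Y^2)\leq\|Y\|_{\HS}^2$ and $\sum_{c,d}\|T_cT_d^T\|_{\HS}^2=\|\sum_cT_c^TT_c\|_{\HS}^2$.
\end{proof}

The next lemma is a version, with an error term, of the arguments in \cite{Pis,Par}.

\begin{lemma}\label{lem:sym}
Let $N$ be a norm and $\Phi$ an $m$-linear form on a finite-dimensional real vector space, such that
\[
\Phi(G,\ldots,G)=N(G)^m\qquad\text{and}\qquad|\Phi(G_1,\ldots,G_m)|\leq N(G_1)\cdots N(G_m).
\]
Let $\Ccal^1,\ldots,\Ccal^k$ be disjoint finite sets, and let $Y_{\underline c}$, $\underline c\in\Ccal^1\times\cdots\times\Ccal^k$, be random vectors in $L^m$. For $J\subseteq[k]$ put $F_J=\sum_{\underline c}\big(\prod_{j\in J}\xi(c_j)\big)Y_{\underline c}$, and let $F=F_\emptyset$. Let $D$ be the sum of $\E\,\Phi(Y_{\underline c^1},\ldots,Y_{\underline c^m})$ over all $\underline c^1,\ldots,\underline c^m$ whose $km$ components are distinct. Then
\[
\|N(F)\|_{L^m}\leq C(k,m)\Big(|D|^{1/m}+\max_{J\neq\emptyset}\|N(F_J)\|_{L^m}\Big).
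\]
\end{lemma}
\begin{proof}
Let $x=\|N(F)\|_{L^m}$ and let $y$ be the maximum on the right. The indicator that all components are distinct is
\[
\prod_{j\in[k]}\ \prod_{1\leq u<v\leq m}\big(1-\one\{c_j^u=c_j^v\}\big)=\sum_\Lambda(-1)^{\#\Lambda}\prod_{(j,u,v)\in\Lambda}\one\{c_j^u=c_j^v\},
\]
where $\Lambda$ runs over all sets of such triples $(j,u,v)$. The empty set contributes $x^m$ to $D$.

Let $\Lambda\neq\emptyset$. For each $e=(j,u,v)\in\Lambda$ take an independent copy $\xi_e$ of $\xi$, and write $\one\{c_j^u=c_j^v\}=\E\,\xi_e(c_j^u)\xi_e(c_j^v)$. By multilinearity, $\Lambda$ contributes $\pm\E\,\Phi(F^1,\ldots,F^m)$, where $F^u$ is the sum $F$ with the signs attached to $\underline c^u$ inserted. A product of independent families of uniform signs is again such a family. So $F^u$ has the law of $F_{J(u)}$, where $J(u)$ is the set of those $j$ for which $c_j^u$ carries at least one sign. At least one $J(u)$ is nonempty. By H\"older's inequality,
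\[
x^m\leq|D|+C\sum_{i=1}^mx^{m-i}y^i .
\]
By Young's inequality, the last term is at most $\frac12x^m+Cy^m$, and the claim follows.
\end{proof}

\end{document}
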